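\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title[A short proof of Nawata's Rohlin type theorem]{A short proof of Nawata's Rohlin type theorem for the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be the Razak-Jacelon algebra. Nawata proved that $\alpha\otimes\id_{\W}$ has the Rohlin property whenever $\alpha$ is a strongly outer action of a finite group on a simple separable nuclear C$^*$-algebra with a unique tracial state and no unbounded traces. We give a short proof. A Rohlin tower with a small remainder is made exact by one explicit invariant isometry, which comes from the trace scaling flow on the stabilization of $\W$. The proof needs neither a stable uniqueness theorem nor cohomology vanishing.
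\end{abstract}
\maketitle

\section{Introduction}

The Cuntz algebra $\mathcal{O}_2$ tensorially absorbs every simple separable unital nuclear C$^*$-algebra \cite{KP}. Its stably finite counterpart is the Razak-Jacelon algebra $\W$ of \cite{Raz} and \cite{J}. Call a C$^*$-algebra \textit{monotracial} if it has a unique tracial state and no unbounded traces. By the work of Elliott, Gong, Lin and Niu \cite{EGLN} and of Castillejos and Evington \cite{CE}, $\W$ absorbs every simple separable nuclear monotracial C$^*$-algebra.

Both absorption theorems have versions for finite group actions. Their model is the uniqueness of the outer action of a finite group on the approximately finite dimensional (AFD) II$_1$ factor, due to Connes \cite{C2} for cyclic groups and to Jones \cite{Jones} in general. Izumi \cite{I} proved that an outer action of a finite group on a simple separable unital nuclear C$^*$-algebra acquires the Rohlin property after tensoring with the trivial action on $\mathcal{O}_2$. Nawata \cite[Theorem 6.4 and Corollary 6.5]{Na} proved the following analogue for $\W$, and our purpose is to give it a short proof.

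\begin{mainthm} (Theorem \ref{thm:main} and Corollary \ref{cor:main}) \ \\
If $\alpha$ is a strongly outer action of a finite group $G$ on a simple separable nuclear monotracial C$^*$-algebra $A$, then the action $\alpha\otimes\id$ on $A\otimes\W$ has the Rohlin property. Consequently, its conjugacy class depends only on $G$.
\end{mainthm}

The proof in \cite{Na} first establishes relative and equivariant forms of property (SI), and from them strict comparison for the fixed point algebra of a relative central sequence algebra. A $KK$-theoretic stable uniqueness theorem is then applied to maps into that algebra. This leads to a classification of certain normal elements of $F(A\otimes\W)^{\alpha\otimes\id}$, then to comparison of projections, then to cohomology vanishing, and finally to the Rohlin property. The extension to amenable groups in \cite{Na5}, which parallels Szab\'o's theorem for $\mathcal{O}_2$ \cite{Sza1}, builds on the same analysis of the fixed point algebra. See \cite{Na6} for outer actions that are not strongly outer.

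We replace this chain by one observation (Lemma \ref{lem:rectangular}). If $N$ is large, then there is a unitary $N\times(N+1)$ matrix over $M(\W\otimes\K)$ that almost commutes with a given finite subset of $\W\otimes\K$. The reason is that the trace can be scaled by $(N+1)/N$ by an automorphism close to the identity. Suppose now that a Rohlin tower contains $N$ invariant copies of its remainder $r$. Counting $r$ itself, we have $N+1$ copies, and the matrix maps them onto the $N$ copies inside the tower. This gives an invariant, almost central isometry $V$ with $VV^*=1-r$. Conjugating the tower by $V^*$ removes the remainder.

The tower is a central sequence version of those in Phillips' tracial Rohlin property \cite{Ph}. Its construction follows Matui and Sato \cite{MS1}, \cite{MS2}, and so does the averaging that makes the copies of $r$ invariant. The general idea of absorbing a small remainder into a tower is familiar from Kishimoto's work on automorphisms \cite{Kis}. That $F(\W)$ contains non-unitary isometries was discovered by Nawata \cite{Na3}, using stable uniqueness. To our knowledge, the new point is the construction of $V$ from a rectangular unitary matrix.

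Section \ref{sec:Pre} states the results on which the proof of the Rohlin property depends. Among them only Jones' theorem concerns group actions. We construct the towers in Section \ref{sec:towers} and the rectangular unitary matrices in Section \ref{sec:rectangular}, and we combine them in Section \ref{sec:main}. The last step, from the Rohlin property to uniqueness up to conjugacy, is the same as in \cite{Na}.

\section{Preliminaries}\label{sec:Pre}

Throughout, $G$ is a finite group and $\omega$ is a free ultrafilter on $\mathbb{N}$. We write $M(B)$ for the multiplier algebra of $B$, $\K$ for the compact operators on $\ell^2=\ell^2(\mathbb{N})$, and $M_{n^\infty}$ for the UHF algebra of type $n^\infty$. The $n\times n$ matrix $\mathrm{diag}(x,\dots,x)$ is denoted by $x^{(n)}$.

\subsection{Central sequence C$^*$-algebras and the Rohlin property}
For a separable C$^*$-algebra $B$, Kirchberg's central sequence C$^*$-algebra \cite{Kir} is the unital C$^*$-algebra
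$$
F(B)=(M(B)^{\omega}\cap B')/\{x\in M(B)^{\omega}\cap B'\; |\; xB=0\},
$$
where $M(B)^\omega$ is the norm ultrapower. Using $B^{\omega}$ in place of $M(B)^{\omega}$ gives the same algebra, and compression by a rank one projection of $\K$ gives an isomorphism $F(B\otimes\K)\cong F(B)$ (see \cite{Kir} or \cite[Section 2.2]{Na3}). An action $\beta$ of $G$ on $B$ induces actions on $M(B)$ and $F(B)$, also written $\beta$. The isomorphism above intertwines $\beta\otimes\id_{\K}$ with $\beta$.

\begin{Def} (\cite[Definition 3.1]{I}, \cite[Definition 3.1]{Na2}).
The action $\beta$ has the \textit{Rohlin property} if $F(B)$ contains a projection $p$ with $\sum_{g\in G}\beta_g(p)=1$.
\end{Def}

In particular, $\beta$ has the Rohlin property if $\beta\otimes\id_{\K}$ does.

\subsection{Razak-Jacelon algebra}
Let $\tau_{\W}$ be the tracial state of $\W$, and let $T:=\tau_{\W}\otimes\mathrm{Tr}$ on $\W\otimes\K$. We use the following three properties of $\W$.

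\begin{thm}\label{thm:W}
(i) $\W\otimes M_{n^\infty}\cong\W$ for every $n\geq 2$. \ \\
(ii) Every automorphism of $\W\otimes\K$ that preserves $T$ is a pointwise norm limit of automorphisms $\Ad(u)$, with $u$ unitary in $M(\W\otimes\K)$. \ \\
(iii) There is a pointwise norm continuous action $\theta$ of $\mathbb{R}$ on $\W\otimes\K$ such that $T\circ\theta_t=e^tT$ for all $t\in\mathbb{R}$.
\end{thm}

Parts (i) and (ii) come from Razak's classification of inductive limits of his building blocks \cite{Raz} (see also \cite{Rob}), and are recorded in \cite[Theorem 2.7]{Na3}. For (iii), $\W\otimes\K$ is one of Kishimoto and Kumjian's crossed products $\mathcal{O}_2\rtimes\mathbb{R}$ \cite{KK1}, \cite{KK2} by \cite{Dean} and \cite{Rob}, and $\theta$ is the dual action with a rescaled parameter (see \cite[Section 1]{Na3}).

\subsection{The AFD factor and property (SI)}\label{sec:SI}
An action of $G$ on a monotracial C$^*$-algebra $B$ with tracial state $\tau$ extends to the von Neumann algebra $\pi_{\tau}(B)''$ of the GNS representation. It is \textit{strongly outer} if every non-trivial element of $G$ acts on $\pi_{\tau}(B)''$ by an outer automorphism.

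In this subsection, $B=A\otimes M_{2^\infty}$, where $A$ is simple, separable, nuclear and monotracial. Then $B$ has the same four properties, and $\mathcal{R}:=\pi_{\tau}(B)''$ is the AFD II$_1$ factor \cite{C1}. The relative commutant $\mathcal{M}$ of $\mathcal{R}$ in its tracial ultrapower is a II$_1$ factor \cite[Theorem XIV.4.18]{Tak}. The representation $\pi_\tau$ induces a unital homomorphism $\varrho: F(B)\to\mathcal{M}$, which is equivariant for any action on $B$. Its composition with the trace of $\mathcal{M}$ is the tracial state $\tau_{\omega}([(x_n)_n])=\lim_{n\to\omega}\tau(x_n)$.

\begin{thm}\label{thm:SI}
(i) The homomorphism $\varrho$ is surjective. \ \\
(ii) (Property (SI).) If $x$ and $y$ are positive contractions in $F(B)$ with $\tau_{\omega}(x)=0$ and $\inf_{m}\tau_{\omega}(y^m)>0$, then there is $s\in F(B)$ with $s^*s=x$ and $ys=s$.
\end{thm}

Part (i) is \cite[Theorem 3.3]{KR}; see \cite[Proposition 2.3]{Na3} for non-unital algebras. Since $B$ has strict comparison \cite{Ror}, part (ii) is Matui and Sato's theorem \cite[Theorem 1.1]{MS}; see \cite[Section 5]{Na1} or \cite[Corollary 3.10]{Sza2} for non-unital algebras.

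\begin{thm}\label{thm:Jones} (Jones \cite{Jones}).
If $\tilde{\beta}$ is an outer action of $G$ on $\mathcal{R}$, then $\mathcal{M}$ contains a projection $e$ with $\sum_{g\in G}\tilde{\beta}_g(e)=1$.
\end{thm}

Indeed, for non-trivial $G$, Jones showed that $\tilde{\beta}$ is conjugate to the infinite tensor power of conjugation by the left regular representation. There $e$ is given by placing a diagonal rank one projection of $B(\ell^2(G))$ in the $n$-th tensor factor.

\section{Large Rohlin towers}\label{sec:towers}

In this section we construct Rohlin towers with small remainders. The algebra $\W$ plays no role yet.

\begin{Def}\label{def:large}
An action $\beta$ of $G$ on a separable C$^*$-algebra $B$ has \textit{large Rohlin towers} if for every $N\in\mathbb{N}$ there are a projection $p\in F(B)$ and elements $x_1,\dots,x_N\in pF(B)$ such that the projections $\beta_g(p)$, $g\in G$, are mutually orthogonal and
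$$
x_i^*x_j=\delta_{ij}r \quad (1\leq i,j\leq N), \qquad\text{where}\quad r:=1-\sum_{g\in G}\beta_g(p).
$$
\end{Def}

For the rest of the section, $B=A\otimes M_{2^\infty}$ is as in Section \ref{sec:SI}. The next lemma is an easy case of the comparison argument of \cite[Proposition 4.8]{MS2}.

\begin{lem}\label{lem:comparison}
Let $f\in F(B)$ be a positive element such that $\varrho(f)$ is a projection, and let $q\in F(B)$ be a projection with $\tau_{\omega}(q)<\tau_{\omega}(f)$. Then $q=v^*v$ for some $v\in\overline{fF(B)}$.
\end{lem}
\begin{proof}
Since $\mathcal{M}$ is a II$_1$ factor, there is $w\in\mathcal{M}$ with $w^*w=\varrho(q)$ and $ww^*\leq\varrho(f)$. By Theorem \ref{thm:SI}(i), we can lift $w$ to a contraction $z_0\in F(B)$, and $\varrho(f)-2ww^*$ to a self-adjoint contraction $h\in\overline{fF(B)f}$. The positive and negative parts of $h$ satisfy $\varrho(h_+)=\varrho(f)-ww^*$ and $\varrho(h_-)=ww^*$. Put $z:=h_-z_0q$. Then $z^*z\leq q$ and $\varrho(z)=w$. Hence
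$$
\tau_{\omega}(q-z^*z)=0, \qquad \tau_{\omega}(h_+^m)=\tau_{\omega}(f)-\tau_{\omega}(q)>0 \quad (m\in\mathbb{N}).
$$
Property (SI) gives $s\in F(B)$ with $s^*s=q-z^*z$ and $h_+s=s$. We have $z^*s=0$ because $h_-h_+=0$. So $v:=z+s$ is as required.
\end{proof}

\begin{pro}\label{pro:towers}
Every strongly outer action $\beta$ of $G$ on $B$ has large Rohlin towers.
\end{pro}
\begin{proof}
We first lift the projection $e$ of Theorem \ref{thm:Jones} to a positive element with orthogonal translates (cf.\ \cite[Theorem 3.4]{MS1}). Take a positive contraction $a\in F(B)$ with $\varrho(a)=e$. Then
$$
k:=\frac{1}{|G|^2}\sum_{g\neq h}\beta_g(a)\beta_h(a)^2\beta_g(a)
$$
is a $\beta$-invariant positive contraction in $\ker\varrho$. For every $m\in\mathbb{N}$ we have $\tau_{\omega}(k^{1/m})=0$ and $\|k^{1/m}k-k\|\leq 1/m$. Represent $k$ by positive contractions $k_n$, and let $m(n)\to\infty$ slowly enough along $\omega$. Then $u:=[(k_n^{1/m(n)})_n]$ is a positive contraction in $\ker\varrho$ with $uk=k$. After averaging over $G$, we may assume that $u$ is $\beta$-invariant. From $(1-u)k(1-u)=0$ we get $(1-u)\beta_g(a)\beta_h(a)=0$ for $g\neq h$. Therefore $f:=a(1-u)a$ satisfies
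$$
\varrho(f)=e, \qquad \tau_{\omega}(f)=\frac{1}{|G|}, \qquad \beta_g(f)\beta_h(f)=0\quad (g\neq h).
$$

Given $N$, choose a dyadic rational $t<1/|G|$ with $N(1-|G|t)<t$. A central sequence of projections in $M_{2^\infty}$ gives a projection $q\in F(B)$ with $\tau_{\omega}(q)=t$. By Lemma \ref{lem:comparison}, $q$ is Murray-von Neumann equivalent to a projection $p\in\overline{fF(B)f}$. The projections $\beta_g(p)$ are mutually orthogonal, and $r:=1-\sum_{g}\beta_g(p)$ satisfies $N\tau_{\omega}(r)<\tau_{\omega}(p)$.

We choose $x_1,\dots,x_N$ in turn. Once $x_1,\dots,x_{i-1}$ are chosen, where $i\leq N$, the projection $p_i:=p-\sum_{j<i}x_jx_j^*$ has trace $\tau_{\omega}(p)-(i-1)\tau_{\omega}(r)>\tau_{\omega}(r)$. So Lemma \ref{lem:comparison} gives $x_i\in p_iF(B)$ with $x_i^*x_i=r$, and $x_j^*x_i=0$ for $j<i$.
\end{proof}

\section{Rectangular unitary matrices}\label{sec:rectangular}

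In this section we isolate the property of $\W$ that removes the remainder. From now on, $C:=\W\otimes\K$.

\begin{lem}\label{lem:rectangular}
For every finite subset $\mathcal{F}\subset C$ and $\varepsilon>0$, there are $N\in\mathbb{N}$ and an $N\times(N+1)$ matrix $U$ over $M(C)$ such that
$$
U^*U=1^{(N+1)},\qquad UU^*=1^{(N)}, \qquad \|Uc^{(N+1)}-c^{(N)}U\|<\varepsilon \quad (c\in\mathcal{F}).
$$
\end{lem}
\begin{proof}
Let $T_n:=T\otimes\mathrm{Tr}_n$ on $M_n(C)$, where $\mathrm{Tr}_n$ is the unnormalized trace. For $n\geq 2$, the map $c\mapsto c^{(n)}$ is a pointwise norm limit of isomorphisms $C\to M_n(C)$ that pull $T_n$ back to $nT$. Indeed, the isomorphisms $M_{n^\infty}\to M_{n^\infty}\otimes M_n(\mathbb{C})$ that move the $k$-th tensor factor to the end converge pointwise to $a\mapsto a\otimes 1$ as $k\to\infty$. By Theorem \ref{thm:W}(i), they yield isomorphisms $\W\to M_n(\W)$ converging pointwise to $a\mapsto a^{(n)}$. These preserve the unique tracial states, and we tensor them with $\id_{\K}$.

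By Theorem \ref{thm:W}(iii), we can choose $N\geq 2$ so large that $\sigma:=\theta_{\log(1+1/N)}$ satisfies $\|\sigma(c)-c\|<\varepsilon/4$ for $c\in\mathcal{F}$. Then choose isomorphisms $\varphi:C\to M_N(C)$ and $\psi:C\to M_{N+1}(C)$ as above, with
$$
\|\varphi(c)-c^{(N)}\|<\frac{\varepsilon}{4}, \qquad \|\psi(c)-c^{(N+1)}\|<\frac{\varepsilon}{4} \qquad (c\in\mathcal{F}).
$$
Let $S$ be a unitary operator from $(\ell^2)^{\oplus(N+1)}$ onto $(\ell^2)^{\oplus N}$, regarded as an $N\times(N+1)$ matrix over $1\otimes B(\ell^2)\subset M(C)$. Then $\Ad(S):M_{N+1}(C)\to M_N(C)$ is an isomorphism with $T_N\circ\Ad(S)=T_{N+1}$.

The isomorphisms $\varphi\circ\sigma$ and $\Ad(S)\circ\psi$ from $C$ onto $M_N(C)$ both pull $T_N$ back to $(N+1)T$. Applying Theorem \ref{thm:W}(ii) to $(\Ad(S)\circ\psi)^{-1}\circ\varphi\circ\sigma$, we find a unitary $u\in M(C)$ with
$$
\|S\psi(ucu^*)S^*-\varphi(\sigma(c))\|<\frac{\varepsilon}{4} \qquad (c\in\mathcal{F}).
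$$
Put $U:=S\psi(u)$, where $\psi$ is extended to the multiplier algebras. Then $U$ is unitary, and the four estimates add up to $\|Uc^{(N+1)}U^*-c^{(N)}\|<\varepsilon$ for $c\in\mathcal{F}$.
\end{proof}

\section{Rohlin type theorem}\label{sec:main}

We now put the two constructions together.

\begin{pro}\label{pro:absorption}
If an action $\beta$ of $G$ on a separable C$^*$-algebra $B$ has large Rohlin towers, then $\beta\otimes\id$ on $B\otimes\W$ has the Rohlin property.
\end{pro}
\begin{proof}
It is enough to prove the Rohlin property for $\gamma:=\beta\otimes\id$ on $B\otimes C$. We compute in the unital C$^*$-algebra
$$
E:=D/\{x\in D\;|\; x(B\otimes 1)=0\}, \qquad\text{where}\quad D:=M(B\otimes C)^{\omega}\cap(B\otimes 1)',
$$
on which $\gamma$ acts. The maps $[(b_n)_n]\mapsto[(b_n\otimes 1)_n]$ and $c\mapsto[(1\otimes c)_n]$ identify $F(B)$ and $M(C)$ with commuting unital subalgebras of $E$. The action $\gamma$ restricts to $\beta$ on the first and is trivial on the second.

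Fix $\varepsilon>0$ and a finite set $\mathcal{F}$ of self-adjoint elements of $C$. Take $N$ and $U$ from Lemma \ref{lem:rectangular}. For this $N$, take $p$, $r$ and $x_1,\dots,x_N$ as in Definition \ref{def:large}. Put
$$
y_0:=r, \qquad y_i:=\frac{1}{\sqrt{|G|}}\sum_{g\in G}\beta_g(x_i)\quad (1\leq i\leq N).
$$
These elements are $\beta$-invariant. Since $\beta_g(x_i)\in\beta_g(p)F(B)$, and $r$ and the $\beta_g(p)$ are mutually orthogonal, we have $y_i^*y_j=\delta_{ij}r$ for $0\leq i,j\leq N$. Thus the rows
$$
Y:=(y_0,y_1,\dots,y_N) \quad\text{and}\quad Z:=(y_1,\dots,y_N)
$$
are partial isometries with $Y^*Y=r^{(N+1)}$, $Z^*Z=r^{(N)}$ and $YY^*=ZZ^*+r$. The entries of $U$ commute with $r$, so $ZUY^*\in E$ is a partial isometry with initial projection $YY^*$ and final projection $ZZ^*$. Hence
$$
V:=ZUY^*+(1-YY^*)
$$
is a $\gamma$-invariant isometry with $VV^*=1-r$. Since $C$ commutes with $F(B)$,
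$$
\|[V,c]\|=\|Z(Uc^{(N+1)}-c^{(N)}U)Y^*\|<\varepsilon \qquad (c\in\mathcal{F}).
$$
Put $P:=V^*pV$. This is a projection because $p\leq VV^*$, and
$$
\sum_{g\in G}\gamma_g(P)=V^*(1-r)V=1, \qquad \|[P,c]\|<2\varepsilon\quad (c\in\mathcal{F}).
$$

It remains to pass to representatives. Lift $P$ to $(P_n)_n\in D$, where each $P_n$ is a positive contraction. For a contraction $b\in B$, right multiplication by $b\otimes 1$ induces a contractive linear map from $E$ to $M(B\otimes C)^\omega$. So for $c\in\mathcal{F}$ we have $\lim_{n\to\omega}\|[P_n,b\otimes c]\|<2\varepsilon$ and
$$
\lim_{n\to\omega}\|(P_n^2-P_n)(b\otimes c)\|=\lim_{n\to\omega}\Big\|\Big(1-\sum_{g\in G}\gamma_g(P_n)\Big)(b\otimes c)\Big\|=0.
$$
Given a finite set $\mathcal{G}$ of contractions in $B$, a single $P_n$ therefore makes all three norms less than $2\varepsilon$ for all $b\in\mathcal{G}$ and $c\in\mathcal{F}$. Now let $\varepsilon\to 0$, and let $\mathcal{G}$ and $\mathcal{F}$ increase to countable dense subsets of the unit ball of $B$ and of the self-adjoint part of $C$. The selected positive contractions form a sequence that defines a projection in $F(B\otimes C)$ whose translates sum to $1$.
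\end{proof}

\begin{thm}\label{thm:main} (\cite[Theorem 6.4]{Na}).
If $\alpha$ is a strongly outer action of a finite group $G$ on a simple separable nuclear monotracial C$^*$-algebra $A$, then $\alpha\otimes\id$ on $A\otimes\W$ has the Rohlin property.
\end{thm}
\begin{proof}
The action $\beta:=\alpha\otimes\id$ on $B:=A\otimes M_{2^\infty}$ is strongly outer. Indeed, a unitary in $\pi_{\tau}(B)''$ implementing $\beta_g$ commutes with $1\otimes M_{2^\infty}$, so it lies in the weak closure of $A\otimes 1$ and implements $\alpha_g$. By Propositions \ref{pro:towers} and \ref{pro:absorption}, $\beta\otimes\id_{\W}$ has the Rohlin property. This action is conjugate to $\alpha\otimes\id_{\W}$ because $M_{2^\infty}\otimes\W\cong\W$.
\end{proof}

The uniqueness statement follows as in \cite{Na}, from two published results that were not used above.

\begin{cor}\label{cor:main} (\cite[Corollary 6.5]{Na}).
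For $i=1,2$, let $\alpha_i$ be a strongly outer action of a finite group $G$ on a simple separable nuclear monotracial C$^*$-algebra $A_i$. Then the actions $\alpha_1\otimes\id$ on $A_1\otimes\W$ and $\alpha_2\otimes\id$ on $A_2\otimes\W$ are conjugate.
\end{cor}
\begin{proof}
We have $A\otimes\W\cong\W$ for every simple separable nuclear monotracial $A$, by \cite{CE} and \cite{EGLN} (another proof is \cite[Corollary 6.2]{Na4}). So Theorem \ref{thm:main} shows that both actions are conjugate to Rohlin actions of $G$ on $\W$. Any two Rohlin actions of $G$ on $\W$ are conjugate by \cite[Corollary 3.7]{Na2}.
\end{proof}

\begin{rem}
(1) Lemma \ref{lem:rectangular} holds for $\mathcal{O}_2$ with $N=1$: take for $U$ a row of two almost central isometries whose range projections sum to $1$. For $\W\otimes\K$ no fixed $N$ works for all $\mathcal{F}$ and $\varepsilon$, since lower semicontinuity of $T$ would then give $(N+1)T\leq NT$. This is why the remainder has to be small.
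\ \\
(2) Large Rohlin towers alone do not give the Rohlin property. The cyclic permutation action of $\mathbb{Z}_3$ on $M_{2^\infty}^{\otimes 3}\cong M_{2^\infty}$ has them by Proposition \ref{pro:towers}, but this algebra has no projection of trace $1/3$.
\ \\
(3) Simplicity, nuclearity and the assumption on traces enter the proof of Theorem \ref{thm:main} only through Proposition \ref{pro:towers}. Proposition \ref{pro:absorption} applies to every separable C$^*$-algebra.
\end{rem}

\end{document}
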